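\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\hz}{\mathrm{hz}}
\newcommand{\Pp}{\mathsf P_{\!+}}
\newcommand{\gs}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\title{The exact rate in the scaling limit of wetting models\\ in 1+1 dimensions pinned to a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deuschel and Orenshtein proved that a nearly critical interface of length $N$, pinned to a strip of size $o(N^{-1/2})$, converges to reflected Brownian motion. We determine the distance to this limit up to constants. For constant pinning $\beta$ on a strip of any size $a$, the Prokhorov distance is of exact order
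\[
\min\Big\{1,\ \frac{a+\ell_N}{\sqrt N}+(1+a)\,|\beta-\beta_c(a)|\sqrt N\Big\},
\]
uniformly in $a$, $\beta$ and $N$. Here $\ell_N=\sqrt{\log N}$ for Gaussian increments and $\ell_N=\log N$ otherwise. The corresponding two-sided estimate holds for an arbitrary pinning function on a thin strip and for $\delta$-pinning. Both free and constrained boundary conditions are covered.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The standard wetting model}

As in \cite{DO}, let $\rho=e^{-V}$ be an even probability density of variance one, with $V\in C^2$ and $1/\kappa\le V''\le\kappa$ for some $\kappa\ge1$. The \emph{Gaussian case} is the one where $V$ is quadratic. We write $\Sigma$ for the random walk with step density $\rho$, $\pr_x$ for its law started at $x$, and $p_n=\rho^{*n}$. For $x,y\in\mathbb R$ define continuous kernels by
\[
f_n(x,y)\,\dif y=\pr_x[\Sigma_1>0,\dots,\Sigma_{n-1}>0,\ \Sigma_n\in\dif y],\qquad G=\sum_{n\ge1}f_n .
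\]

Given a measure $\mu$ on $[0,\infty)$, consider an interface $(S_0,\dots,S_N)$ with $S_0=0$ and law proportional to
\begin{equation}\label{eq:model}
\prod_{k=1}^N\rho(x_k-x_{k-1})\,\mu(\dif x_k),\qquad x_0=0 .
\end{equation}
Discrete paths are always interpolated linearly, and $X^{(N)}_s=S_{Ns}/\sqrt N$ for $s\in[0,1]$.

The choice $\mu=e^\beta\delta_0+\Leb$ is the standard, or $\delta$-pinning, model. Its critical point is $\beta_c=-\log G(0,0)$. Deuschel, Giacomin and Zambotti \cite{DGZ} (see also \cite{CGZ}) proved that at $\beta_c$ the path $X^{(N)}$ converges in law to reflected Brownian motion $R^f$. If $S_N=0$ is imposed, the limit is the reflected Brownian bridge $R^c$.

\subsection{The strip wetting model with general pinning function}

Let $a\ge0$. A \emph{pinning measure} is a finite nonzero measure $m$ on $[0,a]$. A pinning function $\varphi$ corresponds to $m=e^{\varphi(x)}\dif x$, and the standard model to $a=0$, $m=e^\beta\delta_0$. The free law $\pr^f_{m,N}$ is \eqref{eq:model} with $\mu=m+\Leb|_{(a,\infty)}$. The constrained law is $\pr^c_{m,N}=\pr^f_{m,N}[\,\cdot\mid S_N\le a]$.

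Following Sohier \cite{Soh}, we locate criticality with the operator
\begin{equation}\label{eq:op}
g\longmapsto\int G(\cdot-a,y-a)\,g(y)\,m(\dif y)\qquad\text{on }C[0,a].
\end{equation}
Its kernel is continuous and positive, so its spectral radius is an eigenvalue with a positive eigenfunction. Let $\gamma=\gamma(m)$ be the logarithm of this eigenvalue. We call $m$ \emph{critical} if $\gamma=0$; thus $m_*=e^{-\gamma}m$ is always critical. In the standard model $\gamma=\beta-\beta_c$. For constant pinning $\varphi\equiv\beta$ we have $\gamma=\beta-\beta_c(a)$, where $\beta_c(a)$ is the critical point of \cite{Soh}. That paper identifies the scaling limits for fixed $a$ and $\beta\ne\beta_c(a)$.

Deuschel and Orenshtein \cite[Theorem 1.5]{DO} proved that $X^{(N)}$ converges to $R^\alpha$, $\alpha\in\{f,c\}$, if $a=a_N=o(N^{-1/2})$ and the pinning functions $\varphi_a$ satisfy their Condition (A):
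\begin{equation}\label{eq:A}
\log\int_0^ae^{\varphi_a(x)}\dif x=\beta_c+O(a)\qquad(a\to0).
\end{equation}
They left more slowly shrinking strips open. A continuum analogue is treated in \cite{DEO}. These results are qualitative, and we know of no earlier rate of convergence, even for the standard model.

\subsection{Main results}

Fix any $A\ge1$. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $V$ and $A$ unless stated otherwise. The number $a_0\in(0,1]$ is the absolute constant of Proposition \ref{prop:hazard}.

\begin{defn}
For non-Gaussian $\rho$, we say that $m$ satisfies \emph{Condition (B)} if $m_*\ge\Leb$ on $(A,a]$. For Gaussian $\rho$, Condition (B) means that $a\le a_0$ or $m_*\ge\Leb$ on $[0,a]$.
\end{defn}

So (B) is no restriction on thin strips. On wide strips it asks that the critical pinning function be attractive. Some such assumption is necessary; see Section \ref{sec:remarks}. Set $\ell_N=\sqrt{\log N}$ in the Gaussian case and $\ell_N=\log N$ otherwise, and
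\[
\Delta_N=\min\Big\{1,\ \frac{a+\ell_N}{\sqrt N}+(1+a)\,|\gamma|\sqrt N\Big\}.
\]
The supremum norm on $[0,1]$ is denoted by $\|\cdot\|$.

\begin{thm}\label{thm:upper}
Assume Condition (B), and let $N\ge2$, $\alpha\in\{f,c\}$. The path $X^{(N)}$ under $\pr^\alpha_{m,N}$ can be coupled with $R^\alpha$ so that
\[
\pr\big[\|X^{(N)}-R^\alpha\|>C\Delta_N\big]\le C\Delta_N .
\]
\end{thm}

None of the terms of $\Delta_N$ can be improved.

\begin{thm}\label{thm:lower}
Assume in addition that $a\le A\ell_N$, or that the pinning function is constant. Then every coupling satisfies
$\E\big[1\wedge\|X^{(N)}-R^\alpha\|\big]\ge c\Delta_N$.
\end{thm}

Let $d^\alpha_N$ be the Prokhorov distance between the laws of $X^{(N)}$ and $R^\alpha$. By Strassen's theorem it is the infimum of those $\eps$ for which some coupling has $\pr[\|X^{(N)}-R^\alpha\|>\eps]\le\eps$. Hence, under the assumptions of Theorem \ref{thm:lower},
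\[
c\Delta_N\le d^\alpha_N\le C\Delta_N .
\]

\subsection{Applications to constant pinning and to thin strips}

For $m=\Leb$ the operator \eqref{eq:op} is sub-Markov, so $\beta_c(a)\ge0$. Constant pinning therefore always satisfies Condition (B).

\begin{cor}\label{cor:const}
For $\varphi\equiv\beta$, uniformly in $a>0$, $\beta\in\mathbb R$ and $N\ge2$,
\[
d^\alpha_N\asymp\min\Big\{1,\ \frac{a+\ell_N}{\sqrt N}+(1+a)\,|\beta-\beta_c(a)|\sqrt N\Big\}.
\]
\end{cor}

For $a\le1$, summing \eqref{eq:thin} below over $n$ shows that the kernel in \eqref{eq:op} is $G(0,0)e^{O(a)}$. Thus $\gamma=\log m([0,a])-\beta_c+O(a)$, and Condition (A) says exactly that $\gamma=O(a)$.

\begin{cor}\label{cor:thin}
For every pinning measure on a strip of size $a\le a_0$, including the standard model,
\[
d^\alpha_N\asymp\min\big\{1,\ \ell_N/\sqrt N+|\gamma|\sqrt N\big\}.
\]
\end{cor}

Under Condition (A) this gives $d^\alpha_N=O(\ell_N/\sqrt N+a\sqrt N)$, with a constant depending also on the one in \eqref{eq:A}. This contains the theorem of \cite{DO}. The example $\varphi_a\equiv\beta_c(a)+a$ shows that their threshold $o(N^{-1/2})$ is optimal if only (A) is assumed.

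\begin{rem}
The proof cuts the critical interface into independent excursions. The length of each excursion is realized \emph{exactly} as the passage time of the free walk below a bounded moving barrier. No time change is then needed, and the interface stays close to the walk reflected at its minimum.

Several ingredients come from elsewhere. Finding a barrier with a prescribed passage law is the inverse first-passage problem \cite{Anu}; for the comparison of barriers through hazard rates see \cite{KK}. The critical Markov chain of Section \ref{sec:chain} is the eigenfunction transform of \cite{Soh}, with a continuum counterpart in \cite{DEO}. The Koml\'os--Major--Tusn\'ady (KMT) coupling \cite{KMT} was combined with the reflection map in \cite{GS}, for a nearest-neighbour walk, and extended to bridges in \cite{DW}. The logarithmic lower bound adapts the argument of B\'artfai \cite{Bar} and Erd\H os--R\'enyi \cite{ER}.
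\end{rem}

\section{Comparing excursion lengths}\label{sec:lengths}

\subsection{Notation and standard facts}

For nonnegative functions write $g\preceq g'$ if $g(y)g'(x)\le g(x)g'(y)$ whenever $x\le y$. Measures are compared through their densities with respect to a common measure. For positive functions the relation says that $g'/g$ is nondecreasing. Two such relations can be multiplied, and $\preceq$ implies stochastic domination after normalization. Since $\rho$ is log-concave, $\preceq$ is preserved by convolution with $\rho$ \cite{Kar}, and hence by
\[
\Pp g=\rho*(g\one_{(0,\infty)}).
\]

Let $\tau=\min\{n\ge1:\Sigma_n\le0\}$, and put
\[
g_n(x)=\pr_x[\tau=n],\qquad u_n(x)=f_n(0,x),\qquad u=\sum_{n\ge1}u_n .
\]
Denote by $\gs_s$ the centred normal density of variance $s$. We use the following facts.

\begin{itemize}
\item[(F1)] $\pr_0[\tau>n]=\binom{2n}n4^{-n}$ and $\sup|p_n-\gs_n|\le Cn^{-3/2}$ \cite[Chapters XII, XVI]{Fel}. Cyclic shifts of the increments give $u_n(0)=p_n(0)/n$. Hence $g_n(0)=\pr_0[\tau\ge n]/(2n)$, and each of $g_n(0)$, $u_n(0)$ is a constant times $n^{-3/2}e^{O(1/n)}$.

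\item[(F2)] $0\le(-\log p_n)''\le\kappa/n$ and $(-\log u_n)''\ge1/(\kappa n)$. For the lower bounds, a log-concave multiple of $\gs_s$ convolved with a log-concave multiple of $\gs_{s'}$ is a log-concave multiple of $\gs_{s+s'}$ \cite{BL}. For the upper bound, integrate $\prod_i\rho(x/n+w_i)$ over $\sum_iw_i=0$. This exhibits $e^{\kappa x^2/2n}p_n(x)$ as a mixture of log-convex functions.

\item[(F3)] $u$ is continuous and positive, and $u(y)=u(\infty)+O(e^{-cy})$ for $y\ge0$, with $u(\infty)>0$. Indeed, by duality $U=\delta_0+u\one_{(0,\infty)}\dif y$ is the renewal measure of the ladder heights. As $u=\rho*U$, the ladder height density $u(-y)$, $y>0$, is $O(e^{-cy^2})$. The claim is then the key renewal theorem with exponential remainder \cite[Section VII.2]{Asm}.
\end{itemize}

\begin{lem}\label{lem:green}
The kernel $G$ is continuous and $G(x,y)\le C(1+(x\wedge y)_+)$, with a matching lower bound for $x,y\ge-A$. The limit $H(y)=\lim_{x\to\infty}G(x,y)/u(\infty)$ exists and satisfies $H=\Pp H$. For $y\ge0$ it equals $1+\int_0^yu\asymp1+y$. For $y\ge-A$ and $x\ge y_+$,
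\[
G(x,y)=u(\infty)H(y)\big(1+O(e^{-c(x-y)})\big).
\]
\end{lem}

\begin{proof}
Let $x,y\ge0$. A path from $x$ to $y$ either stays above $x\wedge y$, or can be split at an interior minimum of height $z<x\wedge y$. Therefore
\begin{equation}\label{eq:min}
G(x,y)=u(|x-y|)+\int_0^{x\wedge y}u(x-z)u(y-z)\,\dif z .
\end{equation}
With (F3) this proves the estimates for nonnegative arguments. The other cases, and the equation for $H$, follow from the symmetry of $G$, the identity $G(x,\cdot)=\rho(\cdot-x)+\Pp G(x,\cdot)$ and the Gaussian tails of $\rho$.
\end{proof}

\begin{lem}\label{lem:second}
Let $v_n$ be $g_n$, or $f_n(x,\cdot)$ with $x\in[-1,0]$. Then $v_n\preceq v_{n+1}\preceq H$. Define $e_n$ by
\[
v_n(y)=v_n(0)H(y)\big(1-e_n(y)\big).
\]
Suppose that $v_n(0)$ is a constant times $n^{-3/2}e^{O(1/n)}$. Then, for some constant $y_0\ge1$,
\begin{align*}
0\le e_n(y)&\le C(1+y^2)/n&&(y\ge0),\\
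e_n(y)&\ge cy^2/n&&(y_0\le y\le\sqrt n),\\
0\le-e_n(y)&\le C|y|/n&&(-1\le y\le0).
\end{align*}
\end{lem}

\begin{proof}
We have $v_{n+1}=\Pp v_n$ and $v_1=\rho*\sigma$ for a measure $\sigma$ on $(-\infty,0]$. Since $\sigma\preceq v_1\one_{(0,\infty)}$ and $\sigma\preceq H\one_{(0,\infty)}$, the order relations follow by induction. So $e_n(0)=0$, $e_n(y)$ is nondecreasing in $y$, and for $y\ge0$ it is nonincreasing in $n$.

Let $Y_k$ have density $u_kH$ on $(0,\infty)$; the total mass is $\Pp^kH(0)=1$. From $v_{n+k}(0)=\int_0^\infty u_kv_n$ we get
\begin{equation}\label{eq:Yk}
\E\,e_n(Y_k)=1-v_{n+k}(0)/v_n(0).
\end{equation}
The right side is at most $Ck/n$, and at least $ck/n$ when $k_0\le k\le n$, for a constant $k_0$.

Given $y\ge0$, choose $k\asymp1+y^2$ so that $\pr[Y_k\le y]\le H(y)\pr_0[\tau>k]\le1/2$. By monotonicity $e_n(y)\le2\E e_n(Y_k)$, which is the first bound.

Let $Z$ have the log-concave density $u_k/\pr_0[\tau>k]$ on $(0,\infty)$. Then $\E Z\le C\E H(Z)\le C\sqrt k$, and log-concavity gives $\E Z^j\le j!\,(\E Z)^j$ \cite{BP}. Hence $\E Y_k^3\le Ck^{3/2}$. For $y\ge1$ and $k_0\le k\le n$, \eqref{eq:Yk} and the first bound yield
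\[
\frac{ck}n\le e_n(y)+\frac Cn\,\E[Y_k^2;\,Y_k>y]\le e_n(y)+\frac{Ck^{3/2}}{ny}.
\]
Taking $k=\lfloor\eta y^2\rfloor$ with a small constant $\eta$ proves the second bound.

For $y\in[-1,0]$ consider the probability measure $\alpha_y(\dif z)=\rho(z-y)H(z)\,\dif z/H(y)$ on $(0,\infty)$. Then
\[
1-e_{n+1}(y)=\frac{\int(1-e_n)\,\dif\alpha_y}{\int(1-e_n)\,\dif\alpha_0}.
\]
The denominator is $v_{n+1}(0)/v_n(0)\ge c$, and $\int(1+z^2)\,|\alpha_y-\alpha_0|(\dif z)\le C|y|$. This proves the third bound for indices at least $2$. For $n=1$ it holds because $v_1$ and $H$ are positive and $C^1$.
\end{proof}

By (F1) the lemma applies to $g_n$ and $u_n$. Its third bound for $u_n$ verifies the hypothesis for $f_n(x,\cdot)$, since $f_n(x,0)=u_n(x)$. A second application gives
\begin{equation}\label{eq:thin}
1\le\frac{f_n(x,y)}{u_n(0)H(x)H(y)}\le1+\frac{C(|x|+|y|)}n,\qquad x,y\in[-1,0].
\end{equation}

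\subsection{Comparing hazard rates}

For a positive summable sequence $w=(w_n)_{n\ge1}$ let $\hz_n(w)=w_n/\sum_{k\ge n}w_k$. If $w'_n/w_n$ is nondecreasing, then $\hz_n(w')\le\hz_n(w)$. By (F1), $\hz_n(g_\cdot(0))=1/(2n)$. The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:hazard}
There is a constant $M$ such that, for $y\ge0$, $w=u_\cdot(y)$ and $L\ge M(1+y)$,
\begin{equation}\label{eq:hazard}
\hz_n(g_\cdot(L))\le\hz_n(w)\le\frac1{2n}\qquad\text{for all }n\ge1 .
\end{equation}
In the Gaussian case there is $a_0\in(0,1]$ such that \eqref{eq:hazard} also holds for $w=f_\cdot(x,y)$ with $x,y\in[-a_0,0]$ and $L\ge M$.
\end{prop}

\begin{proof}
Integrate $u_n(y)u_{n+1}(x)\le u_n(x)u_{n+1}(y)$ over $x\le0$. This shows that $u_n(y)/g_n(0)$ is nondecreasing in $n$, which gives the right inequality. For the left one we bound each side in two ranges.

\emph{Lower bounds for $u$.} Use Lemma \ref{lem:second} with $v_n=u_n$. Together with $u_k(y)\le u_k(0)H(y)$ and (F1), it gives a constant $C_1\ge1$ such that $e_n(y)\le C_1(1+y)^2/n$ and
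\begin{equation}\label{eq:ha}
2n\,\hz_n(u_\cdot(y))\ge e^{-C/n}(1-e_n(y))\ge1-C_1(1+y)^2/n .
\end{equation}
Put $y_n=(\sqrt{n/(2C_1)}-1)_+$. Then $e_n(y_n)\le1/2$ and $H(y_n)\ge c\sqrt n$, so $u_n(y_n)\ge c/n$. Since $p_n\preceq u_n$, (F2) gives for $y\ge y_n$
\[
u_n(y)\ge u_n(y_n)\,\frac{p_n(y)}{p_n(y_n)}\ge\frac cn\,e^{-\kappa y^2/2n}.
\]
Also $\sum_ku_k(y)=u(y)\le C$. Using \eqref{eq:ha} for $y<y_n$, we obtain
\begin{equation}\label{eq:hb}
2n\,\hz_n(u_\cdot(y))\ge c\,e^{-\kappa y^2/2n}\qquad(y\ge0).
\end{equation}

\emph{Upper bounds for $g$.} Now take $v_n=g_n$ and $y_0\le L\le\sqrt n$. We have $e_k(L)\le e_n(L)$ for $k\ge n$, and $e_k(L)\le e_n(L)/2$ for $k\ge Cn$. The latter indices carry a fixed fraction of $\sum_{k\ge n}g_k(0)=2ng_n(0)$. Hence
\[
2n\,\hz_n(g_\cdot(L))\le\frac{1-e_n(L)}{1-e_n(L)+ce_n(L)}\le1-ce_n(L).
\]
The left side is nonincreasing in $L$, because $g_n\preceq g_k$ for $k\ge n$. Thus
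\begin{equation}\label{eq:hc}
2n\,\hz_n(g_\cdot(L))\le1-c\min\{1,L^2/n\}\qquad(L\ge y_0,\ n\ge y_0^2).
\end{equation}
By (F2) the function $\log(nu_n(y))+y^2/(2\kappa n)$ is concave. It is at least $-C$ at $y_n\le\sqrt n$ and at most $C$ at $2\sqrt n$. So it is at most $CL/\sqrt n$ at any $L\ge2\sqrt n$. Moreover $g_n\preceq u_n$ gives $g_n(L)\le Cu_n(L)$, and $\pr_L[\tau\ge n]\ge3/4$ by Kolmogorov's inequality. Therefore
\begin{equation}\label{eq:hd}
2n\,\hz_n(g_\cdot(L))\le Ce^{-cL^2/n}\qquad(L\ge2\sqrt n).
\end{equation}

Choose $C_2$ large, and then $M$ large. For $n\ge C_2(1+y)^2$ the left inequality of \eqref{eq:hazard} follows from \eqref{eq:ha} and \eqref{eq:hc}. For smaller $n$ we have $L^2/n\ge M^2/C_2$ and $L^2\ge M^2y^2$, so it follows from \eqref{eq:hb} and \eqref{eq:hd}.

\emph{The Gaussian case.} Let $x,y\in[-a_0,0]$. Both $f_n(x,y)/f_n(x,0)$ and $u_n(x)/u_n(0)$ are nonincreasing in $n$. Hence $\hz_n(w)\ge\hz_n(u_\cdot(0))$, which gives the left inequality. Here $u_n(0)=(2\pi)^{-1/2}n^{-3/2}$, and convexity gives $\sum_{k\ge n}(n/k)^{3/2}\ge2n+\frac12$. By \eqref{eq:thin},
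\[
\frac1{\hz_n(w)}\ge\frac{2n+1/2}{1+Ca_0/n}\ge2n
\]
if $a_0$ is small enough.
\end{proof}

\subsection{Embedding an excursion in the walk}

\begin{lem}\label{lem:embed}
Suppose that $w$ and $L\ge0$ satisfy \eqref{eq:hazard}. There are $b_n\in[-L,0]$ such that $T=\min\{n\ge1:\Sigma_n\le b_n\}$ has law $\pr_0[T=n]=w_n/\sum_kw_k$. Moreover,
\[
\Sigma_T\le0,\qquad\pr_0[\Sigma_T\le-1]\ge c,\qquad\pr_0[\Sigma_T<-L-r]\le Ce^{-cr^2}\quad(r\ge0).
\]
\end{lem}

\begin{proof}
Suppose $b_1,\dots,b_{n-1}\in[-L,0]$ are chosen. Let $\phi_n$ be the density of $\Sigma_n$ given $T\ge n$, and let $b_n$ be its quantile of order $\hz_n(w)$. This choice gives $T$ the required hazard rate at $n$. Comparing the barrier with the constant barriers $-L$ and $0$ gives
\[
f_n(L,\cdot+L)\preceq\phi_n\preceq u_n .
\]
Hence $\int_{-\infty}^{-L}\phi_n\le\hz_n(g_\cdot(L))$ and $\int_{-\infty}^0\phi_n\ge1/(2n)$. By \eqref{eq:hazard}, $b_n\in[-L,0]$.

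Given $T=n$, the density of $\Sigma_T$ is proportional to $\phi_n\one_{(-\infty,b_n]}\preceq H\one_{(-\infty,0]}$. The last function is integrable, so $\pr_0[\Sigma_T\le-1]\ge c$. Finally let $\bar F(r)=\pr_0[\Sigma_1>r]$, which is log-concave. Given $T=n$ and $\Sigma_{n-1}=x\ge-L$, the probability that $\Sigma_T<-L-r$ is at most $\bar F(x+L+r)/\bar F(x+L)\le2\bar F(r)$.
\end{proof}

A \emph{bridge of length $n$ from $x$ to $y$ above $(b_k)$} is the walk started at $x$ and conditioned on $\Sigma_n=y$ and on $\Sigma_k>b_k$ for $0<k<n$. We allow $b_k\equiv-\infty$. In the \emph{quantile coupling}, bridges are generated step by step from the same independent uniform variables, by inverting the conditional distribution functions.

\begin{lem}\label{lem:quantile}
Consider two bridges of equal length whose starting points, endpoints and barriers differ by at most $K$. In the quantile coupling they differ by at most $K$ at all times.
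\end{lem}

\begin{proof}
Given the position $v$ at time $k-1$, the position at time $k<n$ has density proportional to $\rho(\cdot-v)\one_{(b_k,\infty)}Z_k$. Here $Z_{n-1}=\rho(\cdot-y)$ and $Z_{k-1}=\rho*(\one_{(b_k,\infty)}Z_k)$. This density increases for $\preceq$ with $v$, $y$ and the barrier. So ordered data give ordered paths. The construction commutes with vertical shifts. Compare one bridge with the other shifted by $K$ and by $-K$.
\end{proof}

\section{The critical Markov chain}\label{sec:chain}

In this section and the next, $m$ is critical and $m\ge\Leb$ on $(a',a]$ for some $a'\in[0,A\wedge a]$. Thus
\begin{equation}\label{eq:split}
\mu=\Leb|_{(a',\infty)}+\nu,\qquad\text{with $\nu$ a finite positive measure on }[0,a].
\end{equation}
Extend the positive eigenfunction $h$ of \eqref{eq:op} to $x\ge0$ by $h(x)=\int G(x-a,y-a)h(y)\,m(\dif y)$. It is bounded by Lemma \ref{lem:green}, and conditioning on the first step gives
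\begin{equation}\label{eq:harm}
h(x)=\int\rho(y-x)h(y)\,\mu(\dif y).
\end{equation}
Iterate this using \eqref{eq:split}. The remainder vanishes, since $h$ is bounded and the walk eventually falls below $a'$. We get
\begin{equation}\label{eq:hrep}
h(x)=\int G(x-a',y-a')h(y)\,\nu(\dif y).
\end{equation}
By Lemma \ref{lem:green} we may normalize $h(\infty)=1$. The \emph{critical chain} has kernel
\[
Q(x,\dif y)=\rho(y-x)\frac{h(y)}{h(x)}\,\mu(\dif y).
\]
We denote its law by $\Q_x$, and use the same symbol for expectations. It is reversible with respect to $\mu_h=h^2\mu$. It is also monotone, since $Q(x,\cdot)\preceq Q(x',\cdot)$ for $x\le x'$.

\begin{lem}\label{lem:h}
The following hold.
\begin{itemize}
\item[(i)] $c\,h(x)\le h(y)\le C\frac{1+y}{1+x}h(x)$ for $0\le x\le y$. In particular $h\le C$.
\item[(ii)] $h(x)\ge c$ and $|h(x)-1|\le Ce^{-c(x-a)}$ for $x\ge a$.
\item[(iii)] $\mu([x,x+1])\le C$ for $x\ge0$.
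\item[(iv)] $\mu_h([0,r])\ge c\,r\,h(r)^2$ for $r\ge2A$, and $\mu_h([0,a])\ge c(1+a)$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:hrep} and Lemma \ref{lem:green}, $h(x)\asymp\int(1+x\wedge z)h(z)\,\nu(\dif z)$. This gives (i) and the first part of (ii). The second part follows from the last estimate of that lemma. Item (iii) follows from \eqref{eq:harm} and (i).

For $r\ge2A$ we have $\mu\ge\Leb$ on $(r/2,r]$. This proves the first bound in (iv), and the second if $a\ge2A$. If $a<2A$, then $h\asymp1$, so $\mu([0,a])\ge\nu([0,a])\asymp1$.
\end{proof}

Let $\lambda$ be the probability measure proportional to $h\,m$. Let $q_n$ and $\bar q_n$ be the densities of $S_n$ with respect to $\mu_h$, under $\Q_0$ and $\Q_\lambda$ respectively. Then $q_1=\rho/(h(0)h)$, and $\bar q_0$ is proportional to $\one_{[0,a]}/h$. By reversibility $q_{n+1}=Qq_n$ and $\bar q_{n+1}=Q\bar q_n$.

\begin{lem}\label{lem:heat}
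Let $n\ge1$.
\begin{itemize}
\item[(i)] $\sum_{k=1}^n\Q_x[S_k\le r]\le C(1+r)\sqrt n$ for all $x,r\ge0$.
\item[(ii)] $q_n(y)\le q_n(x)$ and $\bar q_n(y)\le C\bar q_n(x)$ for $x\le y$.
\item[(iii)] If $n\ge a^2$, then $q_n,\bar q_n\le C/\sqrt n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Start the chain in $[j,j+1]$. By Lemma \ref{lem:h}(i), it stays above $\max\{j+1,A\}$ at times $1,\dots,n$ with at least $c$ times the corresponding probability for the free walk. This is at least $c/\sqrt n$. Decomposing according to the last visit to $[j,j+1]$ up to time $n$, we get
\[
\frac c{\sqrt n}\sum_{k=1}^n\Q_x\big[S_k\in[j,j+1]\big]\le1 .
\]
Sum over the integers $0\le j\le r$.

(ii) Since $\delta_0\preceq h\mu$, \eqref{eq:harm} shows that $q_1$ is nonincreasing. The monotone kernel $Q$ preserves this property. The nonincreasing function $\phi(x)=\sup_{y\ge x}\bar q_0(y)$ satisfies $\bar q_0\le\phi\le C\bar q_0$ by Lemma \ref{lem:h}(i). Hence $\bar q_n\asymp Q^n\phi$.

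(iii) The chain is monotone and $0$ is its lowest state, so $\Q_0[S_n\le r]$ is nonincreasing in $n$. By (i) it is at most $C(1+r)/\sqrt n$. By (ii), $q_n\le1/\mu_h([0,r])$ on $[r,\infty)$. Taking $r=\eta\sqrt n\ge2A$ with $\eta\le1$, we find
\[
q_{2n}(0)=\Q_0[q_n(S_n)]\le C\eta\,q_n(0)+\frac1{\mu_h([0,\eta\sqrt n])}.
\]
By Lemma \ref{lem:h}, the numbers $t_n=q_n(0)\sqrt n\,h(\sqrt n)^2$ therefore satisfy $t_{2n}\le C\eta t_n+C\eta^{-3}$. Fix $\eta$ with $C\eta\le1/2$. Since $q_n(0)$ is nonincreasing in $n$ and $t_1\le C$, we get $t_n\le C$ for all $n$. For $n\ge a^2$ we have $h(\sqrt n)\ge c$, which proves the bound on $q_n$. Finally,
\[
\bar q_n\le C\bar q_n(0)=C\int q_n\,\dif\lambda\le Cq_n(0).\qedhere
\]
\end{proof}

\section{Coupling the critical chain with reflected Brownian motion}\label{sec:coupling}

The KMT theorem \cite{KMT} constructs $\Sigma$, started at $0$, together with a Brownian motion $B$ so that
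\[
\pr\Big[\max_{k\le n}|\Sigma_k-B_k|>C\log n+r\Big]\le Ce^{-cr}\qquad(n\ge1,\ r\ge0).
\]
In the Gaussian case one can take $\Sigma_k=B_k$. Adding the oscillations of $B$ on unit intervals, in both cases
\begin{equation}\label{eq:kmt}
\pr\Big[\sup_{s\le N}|\Sigma_s-B_s|>C\ell_N\Big]\le CN^{-2}\qquad(N\ge2).
\end{equation}

\begin{thm}\label{thm:chain}
The critical chain started at any point of $[0,a]$ can be coupled with a reflected Brownian motion $\mathcal R$ started at $0$ so that, for all $N\ge2$,
\[
\pr\Big[\sup_{s\le N}|S_s-\mathcal R_s|>C(a+\log N)\Big]\le CN^{-2}.
\]
Under Condition (B), $\log N$ can be replaced by $\ell_N$.
\end{thm}

\begin{proof}
In the Gaussian case with Condition (B), take $a'=a$ if $a\le a_0$, and $a'=0$ otherwise. In all other cases take $a'=A\wedge a$.

\emph{Step 1: cutting the chain.} An \emph{$(x,y,z)$-piece} is a path whose length equals $n$ with probability $f_n(x-z,y-z)/G(x-z,y-z)$ and which, given its length, is a bridge from $x$ to $y$ above the constant barrier $z$. Call it \emph{regular} if $z=x\wedge y$, or if $\rho$ is Gaussian and $x,y\in[z-a_0,z]$. By Proposition \ref{prop:hazard}, the length of a regular piece satisfies \eqref{eq:hazard} with $L=M(1+|x-y|)$.

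Split $Q$ according to \eqref{eq:split}. Mark time $0$ and the arrival time of each step that uses $\nu$. From a mark at height $x$, the next mark comes after $n$ steps, at a height in $\dif y$, with probability
\[
f_n(x-a',y-a')\,\frac{h(y)}{h(x)}\,\nu(\dif y).
\]
By \eqref{eq:hrep} the total mass is one. So, given the heights of all marks, the \emph{sections} between successive marks are independent $(x,y,a')$-pieces with $x,y\in[0,a]$.

If $\rho$ is Gaussian and $a'=a\le a_0$, the sections are regular and we leave them whole. Otherwise we cut each section as follows. Detach its first step if $x<a'$, and its last step if $y<a'$. Call these steps \emph{loose}. What remains, if anything, has both ends at height at least $a'$. Cut it at its minimum if that is attained in the interior, as in \eqref{eq:min}.

The \emph{skeleton} records the heights at all marks and cuts, and the type of each part. Path weights factorize at the cuts. Hence, given the skeleton, the parts other than loose steps are independent regular pieces. In the Gaussian case with Condition (B) there are no loose steps.

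A cut can be higher than $a$ only in a section with a loose step. Given marks $x<a'$ and $y$, an unmarked height $z$ reached by the first step has density
\[
\rho(z-x)\,\frac{G(z-a',y-a')}{G(x-a',y-a')}\le C(1+z)\rho(z-x).
\]
The last step is symmetric, and a cut at a minimum is lower than its neighbours. So the highest cut of a given section exceeds $a+r$ with probability at most $Ce^{-cr^2}$.

\emph{Step 2: building the walk.} Given the skeleton, treat the parts independently. To a loose step attach a step of law $\rho$. For a regular piece, sample $(T,\Sigma_T)$ from Lemma \ref{lem:embed}, and use $T$ as the length of the piece. Given $(T,\Sigma_T)$, the stopped walk is a bridge from $0$ to $\Sigma_T$ above $(b_k)$. Generate this bridge and the piece by the quantile coupling.

Concatenate the attached walks. Each is a random walk run up to a finite stopping time. By the strong Markov property the result $\Sigma$ has law $\pr_0$. It has the same cut times $0=t_0<t_1<\cdots$ as $S$, where marks count as cuts.

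The first $N$ sections cover $[0,N]$ and have at most $4N$ parts. Apply the tail bounds of Step 1 and of Lemma \ref{lem:embed}, and then Lemma \ref{lem:quantile}. Outside an event of probability $CN^{-2}$, all these parts satisfy
\begin{equation}\label{eq:part}
|S_k-(\Sigma_k-\Sigma_{t_i})|\le K\quad(t_i\le k\le t_{i+1}),\qquad|\Sigma_{t_{i+1}}-\Sigma_{t_i}|\le K,
\end{equation}
where $K=C(a+\sqrt{\log N})$.

\emph{Step 3: the walk along the cuts.} Let $D=\max_{l\le i}(\Sigma_{t_i}-\Sigma_{t_l})$, over the cuts of the first $N$ sections. If there are no loose steps, then $D=0$, because $\Sigma_T\le0$.

In general let $\xi_j$ be the increment of $\Sigma$ over section $j$. Given the heights of the marks, the $\xi_j$ are independent, and $\xi_j\le0$ if both ends are at least $a'$. Suppose that one end, say $x$, is below $a'$. Then $G(x-a',y-a')\le C$, whereas
\[
\sum_{n\ge3}f_n(x-a',y-a')\ge\int_0^1\!\!\int_0^1\rho(z-x+a')\rho(z'-z)G(z',y-a')\,\dif z\,\dif z'\ge c .
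\]
So with probability at least $c$ the section contains a regular piece. That piece lowers $\Sigma$ by at least $1$ with probability at least $c$. There are at most two loose steps, and the steps attached to them are centred and independent of the rest. Thus, for a small constant $\vartheta>0$,
\[
\E[e^{\vartheta\xi_j}\mid\text{heights of the marks}]\le e^{C\vartheta^2}(1-c\vartheta)\le1 .
\]
By Markov's inequality and a union bound, all sums $\xi_j+\dots+\xi_{j'}$ with $j\le j'\le N$ are at most $C\log N$, except with probability $N^{-2}$. With \eqref{eq:part} this gives $D\le C(a+\log N)$.

\emph{Step 4: reflection.} Put $W_k=\Sigma_k-\min_{j\le k}\Sigma_j$, and let $t_i\le k\le t_{i+1}$ with $k\le N$. Since $S\ge0$, \eqref{eq:part} gives $\Sigma_j\ge\Sigma_{t_i}-D-K$ for all $j\le k$. Hence
\[
S_k-K\le\Sigma_k-\Sigma_{t_i}\le W_k\le S_k+2K+D .
\]
Take $B$ from \eqref{eq:kmt}. By L\'evy's theorem $\mathcal R_s=B_s-\min_{[0,s]}B$ is a reflected Brownian motion. It differs from $W$ by at most $C\ell_N$ on $[0,N]$, except with probability $CN^{-2}$.
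\end{proof}

\section{Upper bound - proof of Theorem \ref{thm:upper}}\label{sec:upper}

Put
\[
\eps=\frac{a+\ell_N}{\sqrt N},\qquad t=(1+a)\gamma\sqrt N .
\]
We may assume that $\eps$ and $|t|$ are below a small constant $\eps_0$. Then $N$ is large and $a^2\le N/4$. We use the chain of $m_*$, and first treat $\gamma=0$.

\subsection{The critical free case}

The density of $\pr^f_{m_*,N}$ with respect to $\Q_0$ is proportional to $1/h(S_N)$. By Lemmas \ref{lem:h} and \ref{lem:heat}(iii),
\begin{equation}\label{eq:free}
\Q_0\big[|h(S_N)^{-1}-1|\big]\le\frac C{\sqrt N}\int|h-h^2|\,\dif\mu\le C\eps,\qquad
\Q_0\big[h(S_N)^{-2}\big]\le C+\frac{C\mu([0,a])}{\sqrt N}\le C .
\end{equation}
So the two laws are within $C\eps$ in total variation, and Theorem \ref{thm:chain} gives the result.

\subsection{The critical constrained case}

We join a forward and a backward chain by a free bridge, across a time window in which the path is far from the strip. The following version of the bridge coupling of \cite{DW} is proved in Appendix \ref{app}.

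\begin{lem}\label{lem:bridge}
Let $\sqrt N\le n\le N$ and $|z|\le2\sqrt{n\log N}$. The walk bridge and the Brownian bridge of length $n$ from $0$ to $z$ can be coupled so that their uniform distance exceeds $C\ell_N$ with probability at most $CN^{-2}$.
\end{lem}

Write $\pr^c=\pr^c_{m_*,N}$ and $X=X^{(N)}$. The density of $\pr^c$ with respect to $\Q_0$ is $\bar q_0(S_N)/\bar q_N(0)$. Hence $(S_0,\dots,S_j)$ and $(S_N,\dots,S_j)$ have densities
\begin{equation}\label{eq:halves}
\bar q_{N-j}(S_j)/\bar q_N(0)\qquad\text{and}\qquad q_j(S_j)/\bar q_N(0)
\end{equation}
with respect to $\Q_0$ and $\Q_\lambda$. Set $\zeta=\sqrt N\,\bar q_N(0)$ and $\zeta'=\sqrt{2/\pi}$.

\emph{Step 1: a partition of unity.} Let $I=\lfloor\eps^{-1/4}\rfloor\le N^{1/8}$ and $j_i=\lfloor N/(i+1)\rfloor$. For $1\le i\le I$ put
\[
J_i=[j_{i+1}/N,\ j_i/N]\subset[0,\tfrac12],\qquad n_i=j_i-j_{i+1}\asymp N/i^2 .
\]
With $\psi(x)=\min\{1,(x-1)_+\}$, define for $\omega\in C[0,1]$
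\[
\Theta_i(\omega)=\max_{l\le i}\psi\big(l\min_{J_l}\omega\big),\qquad\Theta_0=0,\qquad\chi_i=\Theta_i-\Theta_{i-1}.
\]
The function $\chi_i$ takes values in $[0,1]$ and is $2i$-Lipschitz. If $\chi_i(\omega)>0$, then $\min_{J_i}\omega>1/i\ge2a/\sqrt N$, and $\min_{J_l}\omega<2/l$ for all $l<i$.

Let $E_i=\{\omega:\min_{J_l}\omega<3/l\text{ for all }l<i\}$. For a reflected Brownian motion run in either direction of time,
\begin{equation}\label{eq:Ei}
\pr[E_i]\le Ce^{-ci},\qquad i\le I+1 .
\end{equation}
Indeed, group the windows in adjacent pairs. Wherever the process enters a pair, it stays above $3/l$ throughout the second window $J_l$ with probability at least $c$, by scaling. The Markov property gives \eqref{eq:Ei}.

\emph{Step 2: reference laws.} Under $\mathbf M_i$, run the chain forward from $0$ up to time $j_{i+1}$. Independently, run the chain with initial law $\lambda$ backward from time $N$ to time $j_i$. Join the two by a walk bridge without barrier. Define $\mathbf M_i'$ on $C[0,1]$ in the same way, from two reflected Brownian motions started at $0$ and a Brownian bridge on $J_i$. Put
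\[
w_i=\chi_i(X)\,\frac{\sqrt N\,p_{n_i}(S_{j_i}-S_{j_{i+1}})}{h(S_{j_i})\,h(S_{j_{i+1}})},\qquad
w_i'=\chi_i(R)\,\gs_{n_i/N}(R_{j_i/N}-R_{j_{i+1}/N}).
\]
Where $\chi_i>0$ the path avoids the strip during $J_i$, so $\mu$ acts there as Lebesgue measure. Multiplying out the transition densities gives
\begin{equation}\label{eq:glue}
w_i\,\mathbf M_i=\zeta\,\chi_i\,\pr^c,\qquad w_i'\,\mathbf M_i'=\zeta'\,\chi_i\,\mathrm{Law}(R^c).
\end{equation}
Here $\zeta'$ appears as the reflected heat kernel from $0$ to $0$ at time $1$.

\emph{Step 3: coupling the reference laws.} Couple the outer parts by Theorem \ref{thm:chain}. If $|S_{j_i}-S_{j_{i+1}}|\le2\sqrt{n_i\log N}$, couple the middle parts by Lemma \ref{lem:bridge}, adding an affine function to correct the Brownian endpoints. Otherwise couple them arbitrarily. Call this coupling $\Gamma_i$, and let $\mathcal G=\{\|X-R\|\le C\eps\}$ with $C$ large.

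Both weights are at most $Ci$. On $\mathcal G$ they both vanish unless $R\in E_i$. Moreover $\gs_{n_i/N}$ is $Ci^2$-Lipschitz, and by (F1)
\[
\sqrt N\,p_{n_i}(x)=\gs_{n_i/N}(x/\sqrt N)+O(i^3/N).
\]
Where $\chi_i(X)>0$, the two values of $h$ are $1+O(e^{-c\sqrt N/i})$. Therefore
\[
|w_i-w_i'|\le Ci^2\eps\,\one_{E_i}(R)\qquad\text{on }\mathcal G .
\]
On $\mathcal G^c$, up to an event of probability $CN^{-2}$, the outer parts are within $C\eps$ and $|S_{j_i}-S_{j_{i+1}}|>2\sqrt{n_i\log N}$. Both weights are then at most $Ci^3/N$. Using \eqref{eq:Ei} for the backward motion and $I^4/N\le\eps$, we obtain
\begin{equation}\label{eq:sum}
\sum_{i\le I}\Gamma_i\big[\,|w_i-w_i'|\one_{\mathcal G}+(w_i+w_i')\one_{\mathcal G^c}\big]\le C\sum_{i\le I}\Big(i^2e^{-ci}\eps+\frac{i^3}N\Big)\le C\eps .
\end{equation}

\emph{Step 4: normalization.} By \eqref{eq:glue} and \eqref{eq:sum},
\[
\zeta\,\E^c\Theta_I(X)=\zeta'\,\E\Theta_I(R^c)+O(\eps).
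\]
On $[0,\frac12]$ the law of $R^c$ has density at most $\sqrt2$ with respect to that of $R^f$. So \eqref{eq:Ei} gives $\E\Theta_I(R^c)\ge1-C\eps$, and hence $\zeta\ge c$. By Lemma \ref{lem:heat}(iii), both densities in \eqref{eq:halves} are then bounded by $C$ for $j=\lfloor N/2\rfloor$. Theorem \ref{thm:chain} now gives
\[
\E^c[1-\Theta_I(X)]\le C\,\Q_0[\Theta_I(X)<1]\le C\,\pr[R^f\in E_{I+1}]+CN^{-2}\le C\eps .
\]
Thus $\zeta=\zeta'+O(\eps)$.

Consider the measure
\[
\sum_{i\le I}\min\{w_i/\zeta,\ w_i'/\zeta'\}\,\one_{\mathcal G}\,\Gamma_i
\]
on pairs of paths. It is carried by $\mathcal G$, and by \eqref{eq:sum} its mass is at least $1-C\eps$. By \eqref{eq:glue} its marginals are dominated by $\pr^c$ and $\mathrm{Law}(R^c)$. Any completion of it to a coupling proves the theorem for $\gamma=0$.

\subsection{Near-critical pinning}

Let
\[
\mathcal L=\frac{\#\{1\le k\le N:S_k\le a\}}{(1+a)\sqrt N}.
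\]
The density of $\pr^\alpha_{m,N}$ with respect to $\pr^\alpha_{m_*,N}$ is proportional to $e^{t\mathcal L}$. By Lemma \ref{lem:heat}(i) there is $C_3$ with $\sup_x\Q_x[\mathcal L>C_3]\le1/2$. The strong Markov property then gives $\sup_x\Q_x[\mathcal L>j(C_3+1)]\le2^{-j}$. It follows that
\begin{equation}\label{eq:exp}
\E^\alpha_{m_*,N}\big[e^{c\mathcal L}\big]\le C .
\end{equation}
For $\alpha=f$ this uses \eqref{eq:free} and the Cauchy--Schwarz inequality. For $\alpha=c$, apply that inequality to the two halves of the path, whose densities \eqref{eq:halves} are bounded.

By \eqref{eq:exp}, $\pr^\alpha_{m,N}$ and $\pr^\alpha_{m_*,N}$ are within $C|t|$ in total variation. This completes the proof of Theorem \ref{thm:upper}.\qed

\section{Lower bound - proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix a coupling of $X=X^{(N)}$ and $R=R^\alpha$, and put $d=\E[1\wedge\|X-R\|]$. Write $R=|B|$, with $B$ a Brownian motion or bridge. We treat the three terms of $\Delta_N$ separately.

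Suppose $\mu$ is a positive multiple of Lebesgue measure on an interval. Let $F_0$ be the event that the path stays in this interval during $[j,j']$. For an event $F\subset F_0$ depending only on this part of the path, conditioning on $F_0$ in \eqref{eq:model} gives
\begin{equation}\label{eq:gibbs}
\pr^\alpha_{m,N}[F\mid S_j=x,\ S_{j'}=y]\le\pr^{\rm br}_{x,y}[F]\big/\pr^{\rm br}_{x,y}[F_0].
\end{equation}
Here $\pr^{\rm br}_{x,y}$ is the law of the walk bridge. By Lemma \ref{lem:bridge}, such bridges converge to Brownian bridges, uniformly over endpoints that are bounded on the diffusive scale.

\begin{lem}\label{lem:log}
For every $m$ we have $d\ge c\sqrt{(\log N)/N}$. If $a\le\sqrt N$, then $d\ge c\,\ell_N/\sqrt N$.
\end{lem}

\begin{proof}
Since $X$ is piecewise affine,
\[
\big|R_{(k+1/2)/N}-\tfrac12R_{k/N}-\tfrac12R_{(k+1)/N}\big|\le2\|X-R\|.
\]
This gives $d\ge c$ for bounded $N$, so let $N$ be large. The event $\mathcal E=\{2\le B\le3\text{ on }[\frac15,\frac12]\}$ has a fixed positive probability, and on it $R=B$ on $[\frac15,\frac12]$. For Brownian motion the midpoint deviations are independent and normal, with variance $1/(4N)$. The largest of them over $[\frac15,\frac12]$ exceeds $c\sqrt{(\log N)/N}$ with probability $1-o(1)$. The same holds for the bridge, which has a bounded density on $[0,\frac12]$. This proves the first claim.

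Now let $\rho$ be non-Gaussian, with Cram\'er rate function $\mathcal I$. By symmetry and Legendre duality there is $v>0$ with $v':=\sqrt{2\mathcal I(v)}\ne v$. Put $n=\lfloor N/8\rfloor$, $k=\lfloor(\log n)/\mathcal I(v)\rfloor$ and
\[
\mathcal D(\omega)=\max_{2n\le j\le3n-k}\frac{\omega_{j+k}-\omega_j}k .
\]
The Erd\H os--R\'enyi law \cite{ER} states that $\mathcal D\to v$ in probability for the walk $\Sigma$, and $\mathcal D\to v'$ for the standard Gaussian walk. Let $\eta=|v-v'|/3$. On $\mathcal E$ we then have $|\mathcal D(\sqrt NR_{\cdot/N})-v'|\le\eta$, up to probability $o(1)$.

Let $F$ be the event that $\frac32\sqrt N\le S\le4\sqrt N$ on $[2n,4n]$ and $|\mathcal D(S)-v|>\eta$. Apply \eqref{eq:gibbs} with the interval $(\sqrt N,\infty)$. The denominator is at least $c$. The first half of the bridge has density at most $p_n(0)/p_{2n}(y-x)\le C$ with respect to the walk, so the numerator is $o(1)$. Thus $F$ has probability $o(1)$.

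On $\mathcal E$, up to probability $o(1)$, we therefore have $\|X-R\|>1/2$ or $\sqrt N\|X-R\|\ge\eta k/2$. As $k\asymp\log N$, the second claim follows.
\end{proof}

\begin{lem}\label{lem:width}
For constant pinning, $d\ge c\min\{1,a/\sqrt N\}$.
\end{lem}

\begin{proof}
Put $r=\min\{a,\sqrt N/2\}$ and $n=\lfloor r^2\rfloor$. By Lemma \ref{lem:log} we may assume that $r$ is large. For $0<\eta\le1/12$ let
\[
F=\Big\{S_n,S_{2n}\in\big[\tfrac r4,\tfrac{3r}4\big],\quad\max_{[n,2n]}S\le r,\quad0\le\min_{[n,2n]}S\le\eta r\Big\}.
\]
Apply \eqref{eq:gibbs} with the interval $[0,r]$. The denominator is at least $c$, and the minimum of the limiting Brownian bridge has a bounded density. Hence $F$ has probability at most $C\eta+o(1)$ as $r\to\infty$, uniformly in $\beta$.

Let $F'$ be the event that $\sqrt NR_{\cdot/N}$ lies in $[r/3,2r/3]$ at times $n$ and $2n$, and between these times stays below $0.9r$ and hits zero. By scaling $\pr[F']\ge c$ for $\alpha=f$. The same holds for $\alpha=c$, since the density of the bridge up to time $2n/N\le1/2$ is bounded below on $F'$. For $\eta$ small and $r$ large we get $\pr[F'\setminus F]\ge c$. On this event $\|X-R\|>\eta r/\sqrt N$.
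\end{proof}

Let $\eps$, $t$ and $\mathcal L$ be as in Section \ref{sec:upper}, with $t\in\mathbb R$ now arbitrary.

\begin{lem}\label{lem:off}
Under Condition (B), if $\eps\le\eps_0$ and $\eps_0$ is small enough, then $d\ge c\min\{1,|t|\}-C\eps$.
\end{lem}

\begin{proof}
The functional $\Psi(\omega)=\psi(\min_{[1/4,1/2]}\omega)$ is nondecreasing and $1$-Lipschitz, with values in $[0,1]$. Keep $m_*$ fixed and let $\Phi(t)=\E^\alpha_{m,N}\Psi(X)$. By Theorem \ref{thm:upper}, $\Phi(0)=\E\Psi(R)+O(\eps)\ge c$. So it suffices to prove that
\begin{equation}\label{eq:Phi}
|\Phi(t)-\Phi(0)|\ge c\min\{1,|t|\}.
\end{equation}

We have $\Phi'(t)=\mathrm{Cov}(\Psi,\mathcal L)$. Since $V$ is convex, $\pr^\alpha_{m,N}$ has a log-supermodular density with respect to a product measure. The FKG inequality \cite{KR} then gives $\mathrm{Cov}(\Psi,\one_{\{S_k\le a\}})\le0$ for every $k$. Thus $\Phi$ is nonincreasing. For $N/4\le k\le N/2$ we have $\Psi\one_{\{S_k\le a\}}=0$, so
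\[
-\Phi'(0)\ge\frac{\Phi(0)}{(1+a)\sqrt N}\sum_{N/4\le k\le N/2}\pr^\alpha_{m_*,N}[S_k\le a].
\]

Let $N/4\le n\le N$. By Theorem \ref{thm:chain}, the event $S_n\in[\sqrt N,2\sqrt N]$ has probability at least $c$ under $\Q_0$ and under $\Q_\lambda$. This interval has $\mu_h$-measure at most $C\sqrt N$. By Lemma \ref{lem:heat}(ii), $q_n,\bar q_n\ge c/\sqrt N$ on $[0,a]$. By \eqref{eq:free} and \eqref{eq:halves},
\[
\pr^f_{m_*,N}[S_k\le a]\ge c\int_{[0,a]}q_k\,\dif\mu_h,\qquad
\pr^c_{m_*,N}[S_k\le a]=\frac1{\bar q_N(0)}\int_{[0,a]}q_k\,\bar q_{N-k}\,\dif\mu_h .
\]
By Lemmas \ref{lem:h}(iv) and \ref{lem:heat}(iii), both are at least $c(1+a)/\sqrt N$. Hence $\Phi'(0)\le-c$. By \eqref{eq:exp}, $|\Phi''|\le C$ on a fixed neighbourhood of $0$. This proves \eqref{eq:Phi} for small $|t|$, and monotonicity extends it to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In both cases of the theorem, Lemmas \ref{lem:log} and \ref{lem:width} give $d\ge c\min\{1,\eps\}$. This suffices if $\eps>\eps_0$. Otherwise Lemma \ref{lem:off} gives $\min\{1,|t|\}\le C(d+\eps)\le Cd$.
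\end{proof}

\section{Last remarks}\label{sec:remarks}

\emph{Condition (B) cannot be dropped.} Regard $m=G(-a,-a)^{-1}\delta_0$ as a critical measure on $[0,a]$, so that the heights in $(0,a]$ are forbidden. The weights $f_n(-a,-a)/G(-a,-a)$ of the returns to $0$ sum to one, and the first is at least $1-C\pr_0[\Sigma_1>a]$. Decomposing at the last zero, the total mass of \eqref{eq:model} is at most $1+N\pr_0[\Sigma_1>a]$. Take $a=C\sqrt{\log N}$ with $C$ large. Then the interface vanishes identically with probability tending to one, although $\Delta_N\to0$.

\emph{Where the bounds do not match.} In the Gaussian case, suppose only that $m_*\ge\Leb$ on $(A,a]$. Sections \ref{sec:coupling} and \ref{sec:upper} still prove Theorem \ref{thm:upper}, with $\log N$ in place of $\ell_N$. We have not shown that $\sqrt{\log N}$ suffices in this generality. For a nonconstant pinning function on a wide strip, the term $a/\sqrt N$ need not be attained: extending $\varphi$ by zero enlarges $a$ without changing the free model.

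\appendix
\section{Proof of Lemma \ref{lem:bridge}}\label{app}

In the Gaussian case, sample the Brownian bridge at integer times. Otherwise we may assume that $N$ is large. Let $Z$ have density $p_n$. Given $Z$, let $Y$ and $Y'$ be the bridges from $0$ to $z$ and from $0$ to $Z$, in the quantile coupling. Then $Y'$ is an unconditioned walk, and we couple it with $B$ by \eqref{eq:kmt}. Except with probability $CN^{-2}$, the Brownian bridge $B_s+\frac sn(z-B_n)$ is within $C\log N$ of $Y'_s+\frac sn(z-Z)$. Put $D_k=(z-Y_k)-(Z-Y'_k)$. It remains to show that, up to the same probability,
\begin{equation}\label{eq:D}
\max_{k\le n}\Big|D_k-\frac{n-k}nD_0\Big|\le C\log N .
\end{equation}
We may condition on $Z$ and assume $|D_0|\le C\sqrt{n\log N}$. By symmetry let $D_0>0$.

Suppose a bridge has $j=n-k\ge2$ steps left, in which it must rise by $r$. Its next step has mean $r/j$ and density proportional to $\rho(s)p_{j-1}(r-s)$. Let $r'\ge r$ and $b=\kappa^2(r'-r)/(j-1)$. Comparing logarithmic derivatives in $s$, with $V''\ge1/\kappa$ and (F2), gives
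\[
\rho(s+b)\,p_{j-1}(r'-s-b)\ \preceq\ \rho(s)\,p_{j-1}(r-s)\ \preceq\ \rho(s)\,p_{j-1}(r'-s).
\]
Hence $0\le D_k-D_{k+1}\le\kappa^2D_k/(j-1)$, and this difference has conditional mean $D_k/j$.

Let $j_0=\lceil C\log N\rceil$. As long as $j\ge j_0$, $D_k$ stays positive, and $M_k=D_k/(n-k)$ satisfies $M_{k+1}=M_k(1+\xi_k)$ with martingale differences $|\xi_k|\le C/j$. In particular $\sum_{l<k}\xi_l^2\le C/j$. By Azuma's inequality, except with probability $CN^{-2}$, we have $|\sum_{l<k}\xi_l|\le C\sqrt{(\log N)/j}$ for all these $k$. Therefore
\[
j\,|M_k-M_0|\le CM_0\sqrt{j\log N}\le C\log N ,
\]
which is \eqref{eq:D} for $j\ge j_0$. At $j=j_0$ both terms in \eqref{eq:D} are $O(\log N)$. By Lemma \ref{lem:quantile}, applied to $Y-z$ and $Y'-Z$ from that time on, $|D_k|$ remains $O(\log N)$ until time $n$.\qed

\end{document}
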